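# A short proof of the closure theorem for locally isoperimetric partitions, without flatness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Novaga, Paolini and Tortorelli proved that a limit of locally isoperimetric partitions of $\mathbb R^d$ is locally isoperimetric, provided that the limit is eventually flat and its finite volumes are the limits of the corresponding volumes. We give a short proof built on one comparison inequality. It uses only textbook facts about sets of finite perimeter, and it needs neither hypothesis.

## 1. The theorem

Throughout, $d\ge2$. A *partition* $E=(E_1,\dots,E_N)$ of an open set $\Omega\subset\mathbb R^d$ consists of sets of locally finite perimeter that, up to null sets, are disjoint and cover $\Omega$. Null regions are allowed. Its perimeter in a Borel set $A$ is $P(E;A)=\frac12\sum_iP(E_i;A)$.

A partition $F$ is a *variation* of $E$ if the two agree outside a compact set $K\subset\Omega$. We then put
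$$\Delta P(F,E)=P(F;K)-P(E;K),\qquad \Delta_i(F,E)=|F_i\cap K|-|E_i\cap K|.$$
These numbers do not depend on $K$, and they add along successive variations. Also $\sum_{i=1}^N\Delta_i=0$.

For $J\subset\{1,\dots,N\}$, we call $E$ *$J$-isoperimetric* if $\Delta P(F,E)\ge0$ for every variation $F$ with $\Delta_i(F,E)=0$ for all $i\in J$. Two cases have names:

- $E$ is *locally isoperimetric* if this holds with $J=\{i:|E_i|<\infty\}$.
- $E$ is *weakly isoperimetric* if this holds with $J=\{1,\dots,N\}$.

Every $J$-isoperimetric partition is weakly isoperimetric.

**Theorem.** *Let $\Omega_k$ be open sets increasing to $\mathbb R^d$. Let $E^k$ be partitions of $\Omega_k$ with $E^k_i\to E_i$ in $L^1_{\rm loc}(\mathbb R^d)$ for every $i$.*

**(a)** *If every $E^k$ is $J$-isoperimetric, then so is $E$.*

**(b)** *Every weakly isoperimetric partition of $\mathbb R^d$ is locally isoperimetric.*

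**(c)** *If every $E^k$ is locally isoperimetric, then so is $E$.*

Part (c) follows from (a) with $J=\{1,\dots,N\}$ and then (b).

### Previous results

Locally isoperimetric partitions were introduced by Alama, Bronsard and Vriend [ABV]. Novaga, Paolini and Tortorelli proved (a) in [NPT, Theorem 2.13]. Their main closure theorem [NPT, Theorem 2.17] is (c) under two further hypotheses:

1. $|E_i^k|\to|E_i|$ whenever $|E_i|<\infty$.
2. $E$ is *eventually flat*: any two infinite regions have a $(d-1)$-dimensional half-space in their common boundary.

They leave open whether an arbitrary limit of isoperimetric clusters is locally isoperimetric.

Bronsard and Novack proved (b) when exactly two regions are infinite [BN, Lemma 4.10]. Combining this with [NPT, Theorem 2.13], they removed flatness in that case [BN, Corollary 4.11]. A version of (a) with boundary data appears in [NPT2]; it reuses the gluing and volume-fixing results of [NPT]. The planar anisotropic version in [Ben, Theorem 3.5] again assumes flatness.

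### What is new

**A simpler proof.** The existing proof of (a) rests on a quantitative volume-fixing theorem [NPT, Theorem 2.8], which uses density points and radii tuned to the volume errors. It then distributes the errors over three classes of indices, with a case analysis of their signs and sizes.

Section 3 replaces these several pages by three short arguments. We refill balls whose radius is *independent of the error*, and we treat all unconstrained regions as one when counting volume. No quantitative volume-fixing theorem or correction vector is then needed.

**A stronger conclusion.** The same comparison inequality shows that every infinite region almost contains arbitrarily large balls. Sources and sinks placed in these balls move any prescribed volumes at a cost tending to zero, whatever the shape of the interfaces. This gives (b). To my knowledge, (b) and the unconditional statement (c) are new for three or more infinite regions.

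**Borrowed ideas.** Refilling a ball with parallel slabs is used in [NPT]. Pasting along a well-chosen sphere is classical. Lemma 3 adapts the infiltration argument ([Leo], [Mag, Lemma 30.2]) from small scales to large ones. Adjusting volumes by diffeomorphisms goes back to Almgren; see [Mag, Chapter 29].

No result of [NPT] or [BN] is used, and no regularity theory. The separate planar existence and uniqueness results of [NPT, §4] are not treated here.

## 2. Standard facts

Write $\mathcal H=\mathcal H^{d-1}$. Balls are open, $B_r=B_r(0)$, and $\omega_d=|B_1|$. We use the following facts from [AFP, Chapter 3 and Theorem 4.17] and [Mag, Chapters 12–17].

**(F1)** Let $\Sigma_E$ be the set of points where no region of $E$ has density $1$. Let $\Sigma_{il}$ be the set where both $E_i$ and $E_l$ have density $\frac12$. Then
$$P(E;A)=\mathcal H(A\cap\Sigma_E),\qquad P(E_i;A)=\sum_{l\ne i}\mathcal H(A\cap\Sigma_{il}).$$

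**(F2)** Perimeter in an open set is lower semicontinuous under $L^1_{\rm loc}$ convergence. Sets of locally finite perimeter form an algebra. Such a set $A$ satisfies $|(A+h)\setminus A|\le|h|\,P(A)$, and
$$P(A\cap B_R)=P(A;B_R)+\mathcal H(A\cap\partial B_R)\quad\text{for a.e. }R.$$

**(F3)** If $\Phi$ is a diffeomorphism of $\mathbb R^d$, then $\Phi(E)$ is a partition. With $|\cdot|$ the operator norm, the area formula gives
$$P(\Phi(E);\Phi(A))\le\int_{A\cap\Sigma_E}|\nabla\Phi|^{d-1}\,d\mathcal H.$$

We record one immediate consequence of (F1). Let $D(F,E)$ be the set of points where none of the sets $F_i\cap E_i$ has density $1$. Up to a Lebesgue null set, this is the set where $F$ and $E$ disagree. Suppose that $G$ equals $F$ in a ball $B\Subset\Omega$ and equals $E$ outside $B$. Since $G_i\supset F_i\cap E_i$, we have $\Sigma_G\subset D(F,E)$. Hence
$$\Delta P(G,E)\le P(F;B)-P(E;B)+\mathcal H\big(D(F,E)\cap\partial B\big).\tag{1}$$

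## 3. The comparison inequality and part (a)

Fix $J$. For any partition $G$, put $G_0=\bigcup_{i\notin J}G_i$, and define $\Delta_0$ accordingly. Let $J_0=J\cup\{0\}$. The sets $G_i$ with $i\in J_0$ again partition the domain, so $\sum_{i\in J_0}\Delta_i=0$. If $J=\{1,\dots,N\}$, then $G_0=\emptyset$ and the index $0$ can be ignored.

**Lemma 1 (comparison).** *Let $E$ be $J$-isoperimetric in $\Omega$, and let $G$ be any variation of $E$. Let $U\Subset\Omega$ be a union of at most $N$ balls of radius $s$ such that*
$$|G_i\cap U|\ge\Delta_i(G,E)\qquad\text{for all } i\in J_0 .$$
*Then*
$$\Delta P(G,E)\ge P(G;U)-C_0s^{d-1},\qquad C_0=Nd\omega_d+N^2\omega_{d-1}.$$

*Proof.* The numbers $v_i=|G_i\cap U|-\Delta_i(G,E)$, for $i\in J_0$, are nonnegative and sum to $|U|$. Cut $U$ by at most $N$ parallel hyperplanes into slabs of volumes $v_i$. Give slab $i\in J$ to region $i$. Give slab $0$ to any region with index outside $J$; if there is none, then $v_0=0$. Keep $G$ outside $U$.

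The resulting variation $G'$ has $\Delta_i(G',E)=0$ for all $i\in J$. Its interfaces in $\overline U$ lie on $\partial U$ or on the hyperplanes, so $P(G';\overline U)\le C_0s^{d-1}$. Therefore
$$0\le\Delta P(G',E)\le\Delta P(G,E)+C_0s^{d-1}-P(G;U).\qquad\square$$

Taking $G=E$ gives
$$P(E;B_s(x))\le C_0s^{d-1}\qquad\text{whenever }B_s(x)\Subset\Omega.\tag{2}$$

**Lemma 2 (vanishing volume errors cost nothing).** *Let $E^k$ be $J$-isoperimetric in $\Omega_k\uparrow\mathbb R^d$. Let $G^k$ be variations of $E^k$ that converge in $L^1_{\rm loc}$ to a partition $F$. Suppose that for every $i\in J_0$,*
$$\Delta_i(G^k,E^k)\to0,\qquad\text{and}\qquad \Delta_i(G^k,E^k)\le0\ \text{ if }|F_i|=0 .$$
*Then $\liminf_k\Delta P(G^k,E^k)\ge0$.*

*Proof.* Fix $s>0$. For each $i\in J_0$ with $|F_i|>0$, choose a ball of radius $s$ that meets $F_i$ in positive measure. Let $U$ be the union of these balls; there are at most $N$ of them. Since $|G^k_i\cap U|\to|F_i\cap U|$, Lemma 1 applies for all large $k$. Thus $\liminf_k\Delta P(G^k,E^k)\ge-C_0s^{d-1}$. Let $s\to0$. $\square$

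Note that the supports of the variations in Lemma 2 need not stay bounded.

**Proof of (a).** By (2) and lower semicontinuity, $E$ has locally finite perimeter. Let $F$ be a variation of $E$, supported in $B_R$, with $\Delta_i(F,E)=0$ for $i\in J$, and hence for $i\in J_0$.

The volume of $D(F,E^k)\cap(B_{R+1}\setminus B_R)$ tends to $0$. By polar coordinates and Fatou's lemma, there is a ball $B=B_\rho$ with $R<\rho<R+1$ such that, along a subsequence,
$$\mathcal H\big(D(F,E^k)\cap\partial B\big)\to0.$$

Let $G^k$ equal $F$ in $B$ and $E^k$ outside $B$. Then $G^k\to F$ in $L^1_{\rm loc}$. For $i\in J_0$, the number
$$\Delta_i(G^k,E^k)=|F_i\cap B|-|E^k_i\cap B|$$
tends to $0$, and it is nonpositive if $|F_i|=0$. Lemma 2, inequality (1) and lower semicontinuity now give
$$0\le\liminf_k\Delta P(G^k,E^k)\le P(F;B)-P(E;B)=\Delta P(F,E).\qquad\square$$

**Remark (flat limits).** When the infinite regions meet along flat walls, as in the standard partitions, one can stop here and finish as in [NPT]. Pushing a flat disc of radius $\rho$ parallel to itself moves a volume $a$ across a wall at cost $(d-1)a/\rho$, which tends to $0$ as $\rho\to\infty$. This requires the swept cylinder to lie in one region. The next section replaces that step and assumes nothing about the interfaces.

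## 4. Part (b)

In this section $E$ is a weakly isoperimetric partition of $\mathbb R^d$, and $J=\{1,\dots,N\}$. Call a region $E_i$ *roomy* if
$$\inf_{x\in\mathbb R^d}|B_r(x)\setminus E_i|=0\qquad\text{for every }r>0 .$$

**Lemma 3.** *Every region of infinite volume is roomy.*

*Proof.* Let $T$ be the set of indices of the regions that are not roomy, and let $S=\bigcup_{i\in T}E_i$. Suppose for contradiction that $|S|=\infty$. Put
$$m(R)=|S\cap B_R|,\qquad \sigma(R)=\max_{i\in T,\ l\ne i}\mathcal H(\Sigma_{il}\cap B_R).$$
The function $m$ is locally Lipschitz and tends to infinity, and $m'(R)=\mathcal H(S\cap\partial B_R)$ for a.e. $R$. Below, constants $C$ are independent of $R$, and inequalities hold for a.e. large $R$.

*A lower bound for $\sigma$.* For $i\in T$ there are $r,\delta>0$ such that $|B_r(x)\setminus E_i|\ge\delta$ for all $x$. By Fubini's theorem and (F2), the set $A=E_i\cap B_R$ satisfies
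$$\delta|A|\le\int_A|B_r(x)\setminus A|\,dx=\int_{B_r}|(A+h)\setminus A|\,dh\le r|B_r|\,P(A).$$
Summing over $i\in T$ and using (F1) and (F2), we obtain
$$m\le C(\sigma+m').\tag{3}$$
By (2), the right side is $O(R^{d-1})$. So $S$ does not fill $\mathbb R^d$, and at least one region is roomy.

*An upper bound for $\sigma$.* Let $\Sigma_{il}$, with $i\in T$, attain $\sigma(R)$. If $l\notin T$, put $j=l$. Otherwise choose any $j\notin T$. Let $E'$ be obtained from $E$ by giving all of $S$ to region $j$. Then $\Sigma_{E'}\subset\Sigma_E\setminus\Sigma_{il}$. The set $D(E',E)$ does not depend on $j$, and it equals $S$ up to a null set.

Let $G$ equal $E'$ in $B_R$ and $E$ outside. By (1),
$$\Delta P(G,E)\le m'(R)-\sigma(R).$$
Only region $j$ has gained volume, and it has gained $m(R)$. Since $E_j$ is roomy and $G_j\supset E_j$, some ball $U$ of volume $2m(R)$ satisfies $|G_j\cap U|\ge m(R)$. Lemma 1 then gives $\Delta P(G,E)\ge-Cm(R)^{1-1/d}$. Hence
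$$\sigma\le m'+Cm^{1-1/d}.\tag{4}$$

Together, (3) and (4) give $m\le C(m'+m^{1-1/d})$. Since $m\to\infty$, this implies $m\le2Cm'$ for a.e. large $R$. So $m$ grows exponentially, contradicting $m(R)\le\omega_dR^d$. $\square$

**Proof of (b).** Let $F$ be a variation of $E$, supported in a compact set $K$, that preserves the finite volumes. Put $a_i=-\Delta_i(F,E)$, so that $\sum_i a_i=0$. We restore these volumes by placing a source of strength $a_i$ deep inside region $i$.

Below, sums over $i$ run over the infinite regions, since $a_i=0$ for the others. Constants may depend on $E$, $F$ and $K$, but not on the parameters $r$, $x_i$, $L$.

*The vector field.* Fix a smooth nondecreasing function $\chi$ with $\chi=0$ on $[0,\frac12]$ and $\chi=1$ on $[1,\infty)$. Define
$$Y_r(x)=\chi\Big(\frac{|x|}{r}\Big)\frac{x}{d\omega_d|x|^d},\qquad \eta_r=\operatorname{div}Y_r=\frac{\chi'(|x|/r)}{r\,d\omega_d|x|^{d-1}}.$$
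Then $\eta_r=r^{-d}\eta_1(\cdot/r)$ is a smooth probability density that vanishes outside $B_r$. Moreover,
$$|Y_r|\le Cr^{1-d},\qquad|\nabla Y_r(x)|\le C(r+|x|)^{-d}.$$

Let $r$ be a large integer. By Lemma 3, for each infinite region there is a point $x_i$ with $|B_r(x_i)\setminus E_i|\le1$. Then $|B_r(x_i)\setminus F_i|\le1+|K|$, so for every $j$,
$$\int_{F_j}\eta_r(x-x_i)\,dx=\delta_{ij}+O(r^{-d}).\tag{5}$$
We have $\sum_ia_i=0$ and $\|\eta_L(\cdot-x_i)-\eta_L\|_{L^1}\le C|x_i|/L$. We can therefore choose $L\ge r$ so large that
$$\Big\|\sum_ia_i\,\eta_L(\cdot-x_i)\Big\|_{L^1}\le\frac1r.\tag{6}$$
Set
$$X(x)=\sum_ia_i\,(Y_r-Y_L)(x-x_i).$$
This field is smooth. It has compact support because $Y_r=Y_L$ outside $B_L$. It satisfies
$$|X|\le Cr^{1-d},\qquad|\nabla X(x)|\le C\sum_i(r+|x-x_i|)^{-d}.\tag{7}$$

For large $r$ we have $|\nabla X|\le\frac12$, so $\Phi=\mathrm{id}+X$ is a diffeomorphism and $G^r=\Phi(F)$ is a variation of $F$. As $r\to\infty$ we have $\|X\|_{C^1}\to0$, and so $G^r\to F$ in $L^1_{\rm loc}$.

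*Volumes.* We have $\det\nabla\Phi=1+\operatorname{div}X+O(|\nabla X|^2)$, and (7) gives $\int|\nabla X|^2\le Cr^{-d}$. By (5) and (6), for every $j$,
$$\Delta_j(G^r,F)=\int_{F_j}(\det\nabla\Phi-1)\,dx=a_j+O(1/r).$$
Hence $\Delta_j(G^r,E)\to0$. If $|F_j|=0$, then $|G^r_j|=0$, and so $\Delta_j(G^r,E)\le0$.

*Perimeter.* By (2), for all $x$ and all $s\ge1$,
$$P(F;B_s(x))\le C_0s^{d-1}+P(F;K)\le Cs^{d-1}.$$
Apply (F3) and (7). For the $i$-th term of (7), split space into $B_r(x_i)$ and the dyadic annuli around it. This gives
$$\Delta P(G^r,F)\le C\int_{\Sigma_F}|\nabla X|\,d\mathcal H\le C\sum_i\sum_{n\ge0}\frac{P(F;B_{2^nr}(x_i))}{(2^nr)^d}\le\frac Cr .$$

*Conclusion.* Lemma 2, applied to the constant sequence $E$ and the variations $G^r$, yields
$$0\le\liminf_{r\to\infty}\Delta P(G^r,E)=\liminf_{r\to\infty}\Delta P(G^r,F)+\Delta P(F,E)\le\Delta P(F,E).\qquad\square$$

This completes the proof of the Theorem.

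## 5. The standard partitions

We recover the application for which the closure theorem was proved [NPT, Corollary 3.4].

Let $2\le N\le d+2$. Let $V$ be the Voronoi partition of $\mathbb S^d$ given by the $N$ vertices of a regular simplex centred at the origin. Let $\pi:\mathbb S^d\setminus\{p\}\to\mathbb R^d$ be a stereographic projection followed by a similarity. Then $\pi(V)$ is called a *standard partition*. It is a *standard cluster* if $p$ is interior to a cell of $V$; in that case exactly one region is infinite.

**Corollary.** *Suppose that every standard cluster in $\mathbb R^d$ with $N-1$ finite regions minimizes total perimeter for its volumes. Then every standard $N$-partition of $\mathbb R^d$ is locally isoperimetric.*

*Proof.* Choose rotations $Q_k\to\mathrm{id}$ such that $p$ is interior to a cell of $Q_kV$. Each $\pi(Q_kV)$ is a standard cluster. It minimizes total perimeter by hypothesis, so it is locally isoperimetric. The indicator functions of its regions converge to those of $\pi(V)$ at every point off the interfaces of $\pi(V)$, and hence in $L^1_{\rm loc}$. Apply (c). $\square$

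The hypothesis is known for $N\le\min\{6,d+1\}$; see Milman and Neeman [MN1, MN2] and the double bubble theorems cited there. It is also known for $(N,d)=(4,2)$ [Wic]. So the lens, peanut and Reuleaux partitions are locally isoperimetric for all $d\ge2$, and the tetrahedral partition is for all $d\ge3$.

A recent preprint of Wang [Wan] announces the hypothesis for all $N\le d+2$. Nothing above depends on it.

## References

Theorem numbers in [NPT], [BN] and [Ben] refer to the arXiv versions.

- **[ABV]** S. Alama, L. Bronsard, S. Vriend, *The standard lens cluster in $\mathbb R^2$ uniquely minimizes relative perimeter*, arXiv:2307.12200.
- **[AFP]** L. Ambrosio, N. Fusco, D. Pallara, *Functions of Bounded Variation and Free Discontinuity Problems*, Oxford University Press, 2000.
- **[Ben]** P. Benitez, *The lens cluster and triod cluster uniquely minimize the anisotropic perimeter in $\mathbb R^2$*, arXiv:2604.03510.
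- **[BN]** L. Bronsard, M. Novack, *An infinite double bubble theorem*, Ann. Inst. H. Poincaré C Anal. Non Linéaire 43 (2026), 371–415; arXiv:2401.08063.
- **[Leo]** G. P. Leonardi, *Infiltrations in immiscible fluids systems*, Proc. Roy. Soc. Edinburgh Sect. A 131 (2001), 425–436.
- **[Mag]** F. Maggi, *Sets of Finite Perimeter and Geometric Variational Problems*, Cambridge University Press, 2012.
- **[MN1]** E. Milman, J. Neeman, *The structure of isoperimetric bubbles on $\mathbb R^n$ and $\mathbb S^n$*, arXiv:2205.09102.
- **[MN2]** E. Milman, J. Neeman, *Plateau bubbles and the quintuple bubble theorem on $\mathbb S^n$*, arXiv:2307.08164.
- **[NPT]** M. Novaga, E. Paolini, V. M. Tortorelli, *Locally isoperimetric partitions*, Trans. Amer. Math. Soc. 378 (2025), 2517–2548; arXiv:2312.13709.
- **[NPT2]** M. Novaga, E. Paolini, V. M. Tortorelli, *Existence of a non-standard isoperimetric triple partition*, arXiv:2507.14112.
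- **[Wan]** Z. Wang, *Sullivan's multi-bubble isoperimetric conjecture and its spherical analogue*, arXiv:2612.10723.
- **[Wic]** W. Wichiramala, *Proof of the planar triple bubble conjecture*, J. Reine Angew. Math. 567 (2004), 1–49.
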